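# Sharp boundary behaviour of complex k-Brjuno and Wilton functions, and the BMO problem for α-Wilton functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the complex k-Brjuno and Wilton functions are sums of explicit singularities at the rationals and a Hölder continuous remainder. This yields necessary and sufficient conditions for boundary limits in every symmetric monotone approach region, where Lee, Marmi, Petrykiewicz and Schindler had sufficient conditions for two families of regions. It also describes the real part of the complex Wilton function and its behaviour at rationals. Finally, we determine all α for which the α-Wilton function has bounded mean oscillation.

## 1. Introduction

Let $G(t)=\{1/t\}$, $G(0)=0$, and $t_n=G^n(\{t\})$. For irrational $t$, let $a_n$ be the partial quotients and $r_n=p_n/q_n$ the convergents. Put $\beta_n=t_0\cdots t_n$, $\beta_{-1}=1$ and $\delta_n=|t-r_n|$. Throughout, $r$ denotes a rational and $q$ its reduced denominator. We write $\mathbb H$ for the upper half-plane and $\overline{\mathbb H}=\mathbb H\cup\mathbb R$.

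For real $k>0$ and $\sigma=\pm1$, define
$$
f(t)=\sum_{n\ge0}\sigma^n\beta_{n-1}^k\log\frac1{t_n},\qquad
\mathcal F(z)=\int_0^1 f(t)\cot\pi(t-z)\,dt\quad(z\in\mathbb H).
$$
For $\sigma=1$ these are the $k$-Brjuno function $B_k$ and its complexification $\mathcal B_k$. For $(k,\sigma)=(1,-1)$ they are the Wilton function $W$ and its complexification $\mathcal W$. Indeed, the construction in [MMY01, LMPS] takes the Cauchy transform of each term of $f|_{[0,1]}$, adds these, and sums symmetrically over integer translates. That gives the integral above.

### Previous results

Theorem 1.1 of Lee, Marmi, Petrykiewicz and Schindler [LMPS] extends the work of Marmi, Moussa and Yoccoz [MMY01] on $\mathcal B_1$. It gives dilogarithm series for $\mathcal B_k$ and $\mathcal W$, and the following properties.

* For integers $k\ge1$, $\operatorname{Re}\mathcal B_k$ is bounded. Its boundary function is continuous at irrationals and has a decreasing jump of $\pi/q^k$ at $r$.
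* If $W(x)$ converges, then $\operatorname{Im}\mathcal W(z)\to W(x)$ as $z\to x$ in any region of finite order of tangency to $\mathbb R$.
* If $0<\tau<1/2$ and $q^{1/\tau-1}\operatorname{dist}(qx,\mathbb Z)\to\infty$, the same holds in the region $\operatorname{Im}z\ge\exp(-|\operatorname{Re}z-x|^{-\tau})$.

I know of no later improvement of these statements; see [BLM] for recent related work. The behaviour of $\mathcal W$ at rationals is raised as a question in [LMPS], where a $\log^2$ singularity is found in one summand. On the real line, Balazard and Martin [BM12, BM13] described the local means of $B_1$ and $W$.

The $\alpha$-Wilton functions $W_\alpha$ are defined below. Building on [MMY97], [LMPS] proved that $W_\alpha\in\mathrm{BMO}$ for $\alpha\in[1/2,g]$, where $g=(\sqrt5-1)/2$, and that $W_1\notin\mathrm{BMO}$. They conjectured BMO for $\alpha\in(g,1)$. Bakhtawar, Carminati and Lee [BCL] proved BMO for $\alpha\in[1-g,g]$. They disproved it for rational $\alpha$ in matching intervals of odd index, which include all rationals in $(g,1]$. These results decide no irrational $\alpha\notin[1-g,g]$.

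### New results

Let $\chi(w)=\min(1,\max(0,2-8|w|))$, so that $\chi=1$ for $|w|\le1/8$ and $\chi=0$ for $|w|\ge1/4$. On $\overline{\mathbb H}\setminus\{0\}$ put
$$
\Lambda(w)=\begin{cases}-i\,\chi(w)\log(-iw),&\sigma=1,\\[2pt] \pi^{-1}\chi(w)\log^2(-iw),&\sigma=-1.\end{cases}
$$

**Theorem 1 (structure).** For $z\in\mathbb H$,
$$
\mathcal F(z)=\sum_{r\in\mathbb Q}q^{-k}\Lambda\big(q^2(z-r)\big)+R(z).\tag{1}
$$
The function $R$ extends to a bounded periodic function on $\overline{\mathbb H}$ that is Hölder of every exponent $\gamma\in(0,1)$ with $\gamma\le k/2$. For $k<2$ the exponent $k/2$ is optimal.

**Theorem 2 (rational points).**

(a) Let $0<\kappa<\min(k,1)/2$. There are constants $C_r$ such that, uniformly in $r$ and in $z\in\mathbb H$ with $\operatorname{Im}z\ge q^2|z-r|^2$,
$$
\mathcal F(z)=q^{-k}\Lambda\big(q^2(z-r)\big)+C_r+O(|z-r|^\kappa).
$$
In particular, $\mathcal W(z)=\frac1{\pi q}\log^2(-iq^2(z-r))+C_r+o(1)$ as $z\to r$ in this disc.

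(b) For $p\ge1$, the boundary function of $\operatorname{Re}\mathcal B_k$ has finite $p$-variation on $[0,1]$ if and only if $kp>2$.

Call $\Omega\subset\mathbb H$ an *approach region* at $x$ if $x\in\overline\Omega$ and, for each $z\in\Omega$, the set $\Omega$ contains every $z'$ with
$$|\operatorname{Re}z'-x|\le|\operatorname{Re}z-x|,\qquad \operatorname{Im}z'\ge\operatorname{Im}z.$$
Examples are the vertical ray, cones, and the regions above.

**Theorem 3 (irrational points).** Let $x$ be irrational with convergents $r_n$, let $\Omega$ be an approach region at $x$, and put $d_n=\operatorname{dist}(r_n,\Omega)$.

(I) $\operatorname{Im}\mathcal F$ has a finite limit at $x$ within $\Omega$ if and only if
$$\sum_n\sigma^n\frac{\log q_{n+1}}{q_n^k}\ \text{ converges}\qquad\text{and}\qquad\frac{\log(1/d_n)}{q_n^k}\to0.$$
The limit is then $f(x)$.

(II) For $\sigma=-1$, $\operatorname{Re}\mathcal F$ is bounded below. It has a finite limit at $x$ within $\Omega$ if and only if
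$$\sum_n\frac{\log^2q_{n+1}}{q_n^k}<\infty\qquad\text{and}\qquad\frac{\log^2(1/d_n)}{q_n^k}\to0.$$
If the series diverges, then $\operatorname{Re}\mathcal F(z)\to+\infty$ as $z\to x$ in $\mathbb H$.

For $k=1$, the series in (II) is familiar from Wilton's work [Wi] on $\sum d(n)n^{-1}\cos2\pi nx$.

**Corollary.** Put $\mu=1$ in case (I) and $\mu=2$ in case (II).

(a) The vertical limit exists and is finite if and only if the corresponding series converges.

(b) Whenever the series converges, the limit exists in some region of infinite order of tangency. For $\operatorname{Im}\mathcal W$ this holds at every Wilton number, Diophantine or not.

(c) For $\tau>0$, a finite limit exists in the region $\operatorname{Im}z\ge\exp(-|\operatorname{Re}z-x|^{-\tau})$ if and only if $(q_nq_{n+1})^{\mu\tau}=o(q_n^k)$.

For $k=\mu=1$ and $\tau<1/2$, the condition in (c) is the Diophantine hypothesis of [MMY01, LMPS]. That hypothesis is therefore necessary.

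For $0<\alpha<1$ put $\|t\|_\alpha=|t-\lfloor t+1-\alpha\rfloor|$, $y_0=\|t\|_\alpha$, $y_{i+1}=\|1/y_i\|_\alpha$, and
$$W_\alpha(t)=\sum_{i\ge0}(-1)^iy_0\cdots y_{i-1}\log(1/y_i).$$
This is the function of [LMPS, BCL], up to $t\mapsto-t$ when $\alpha<1/2$. Let $A_1,A_2,\dots$ be the partial quotients of $\alpha$, and let
$$m=\inf\{j\ge1:G^j\alpha<\alpha\}.$$
Call $\alpha$ *odd* if $m<\infty$ and $A_1+\dots+A_m$ is odd.

**Theorem 4 (BMO classification).** Let $0<\alpha<1$. If $\alpha$ is not odd, then $W_\alpha\in\mathrm{BMO}(\mathbb R)$. If $\alpha$ is odd, then $W_\alpha\in\mathrm{BMO}(\mathbb R)$ if and only if $\alpha$ is irrational and the series $W_\alpha(\alpha)$ has bounded partial sums.

In particular, $W_\alpha\in\mathrm{BMO}$ for every Brjuno number $\alpha$. The set of $\alpha$ with $W_\alpha\notin\mathrm{BMO}$ has Hausdorff dimension zero, but it is residual in $(g,1)$.

Indexing the terms of $f$ by rationals goes back to [MMY01]. The idea that a parity governs sign changes of $W_\alpha$ is from [BCL], where it is the parity of the matching index. The proofs below use neither complex continued fractions nor matching theory.

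## 2. Standard facts

Implied constants may depend on $k$, $\alpha$ and the Hölder exponents.

The sign of $t-r_n$ is $(-1)^n$. We have $\beta_n=q_n\delta_n$, $q_{n+2}\ge2q_n$, and
$$
\beta_{n-1}=\frac1{q_n+q_{n-1}t_n},\qquad
\frac1{2q_nq_{n+1}}<\delta_n<\frac1{q_nq_{n+1}},\qquad
a_{n+1}<\frac1{q_n^2\delta_n}<a_{n+1}+2.\tag{2}
$$
By Legendre's theorem, $|t-r|<1/(2q^2)$ implies that $r$ is a convergent of $t$. See [Kh] for these facts.

For $Q=1,2,4,\dots$, *block $Q$* is the set of rationals with $Q\le q<2Q$. Its points are $(2Q)^{-2}$-separated. Hence, uniformly in $z\in\overline{\mathbb H}$,
$$
\sum_{r\in\text{block }Q}(1+q^2|z-r|)^{-2}\ll1.\tag{3}
$$
In particular, each block contributes $O(1)$ nonzero terms to (1).

Write
$$\mathcal Ch(w)=\frac1\pi\int_{\mathbb R}\frac{h(u)}{u-w}\,du,\qquad \mathcal C_{\rm per}h(z)=\int_0^1h(t)\cot\pi(t-z)\,dt.$$
We use the Plemelj–Privalov theorem [Mu, Ch. 2]. Let $0<\theta<1$, and let $h$ be a real $\theta$-Hölder function on $\mathbb R$ that is supported in $[-1,1]$ (respectively, is 1-periodic). Then $\mathcal Ch$ (respectively, $\mathcal C_{\rm per}h$) extends to a bounded $\theta$-Hölder function on $\overline{\mathbb H}$, with norm $\ll\|h\|_{C^\theta}$ and imaginary part $h$ on $\mathbb R$.

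## 3. Proof of Theorem 1

**Step 1: decomposition of $f$.** For $0\le\lambda\le1$ put
$$\phi_\lambda(u)=(1-\lambda u)^k\log\frac{1-\lambda u}{u}\quad\text{for }0<u<\frac1{1+\lambda},$$
and $\phi_\lambda=0$ elsewhere.

Fix $a_0,\dots,a_n$, and put $\lambda=q_{n-1}/q_n$ and $u=q_n^2\delta_n$. By (2), $\beta_{n-1}=(1-\lambda u)/q_n$ and $t_n=u/(1-\lambda u)$. As $t_n$ runs over $(0,1)$, $u$ runs over $(0,1/(1+\lambda))$. So the $n$th term of $f$, restricted to this cylinder, is
$$\sigma^nq_n^{-k}\phi_\lambda\big((-1)^nq_n^2(t-r_n)\big).$$
Each rational has exactly two finite expansions, one with $n$ even and one with $n$ odd. Therefore
$$
f(t)=\sum_rq^{-k}\psi_r\big(q^2(t-r)\big),\qquad\psi_r(u)=\phi_\lambda(u)+\sigma\phi_{\lambda'}(-u),\tag{4}
$$
where $\lambda,\lambda'\in[0,1]$ depend on $r$ modulo 1. The series converges absolutely in $L^1(0,1)$, because $\sum_q q\cdot q^{-k-2}<\infty$.

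**Step 2: one term.** Let $M_r=\int\psi_r=O(1)$ and $K(u)=1/(\pi(1+u^2))$. Then $\mathcal CK(w)=-1/(\pi(w+i))$. Set
$$E_r=\mathcal C(\psi_r-M_rK)-\Lambda.$$
We claim that $E_r$ extends to $\overline{\mathbb H}$ and that, for each $\theta<1$, uniformly in $r$,
$$
|E_r(w)|\ll\frac1{(1+|w|)^{2}},\qquad|E_r(w)-E_r(w')|\ll\frac{|w-w'|^\theta}{(1+|w|)^2}\quad(|w-w'|\le4).\tag{5}
$$

For $|w|\ge2$,
$$E_r(w)=\frac1\pi\int_{-1}^1\frac{(u+i)\psi_r(u)}{(u-w)(w+i)}\,du.$$
This is $O(|w|^{-2})$ and has derivative $O(|w|^{-3})$. It remains to prove a uniform $C^\theta$ bound on bounded sets.

Let $\psi^0(u)=\phi_0(u)+\sigma\phi_0(-u)$. The function $\psi_r-\psi^0$ is continuous, piecewise smooth and supported in $[-1,1]$, with derivative $O(\log(2/|u|))$. It is thus uniformly $\theta$-Hölder, and so is its Cauchy transform.

Next, $\mathcal C\phi_0(w)=-\pi^{-1}\mathrm{Li}_2(1/w)$. Put $L=\log(-iw)$. The inversion formula $\mathrm{Li}_2(w)+\mathrm{Li}_2(1/w)=-\frac12\log^2(-w)-\frac{\pi^2}6$ gives
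$$
\mathcal C\psi^0(w)=\frac{(L-i\pi/2)^2-\sigma(L+i\pi/2)^2}{2\pi}+\frac{\mathrm{Li}_2(w)-\sigma\mathrm{Li}_2(-w)}\pi+\frac{(1-\sigma)\pi}6.\tag{6}
$$
The first fraction is $-iL$ for $\sigma=1$ and $L^2/\pi-\pi/4$ for $\sigma=-1$. It therefore differs from $\Lambda$ by a locally Lipschitz function. The second fraction is locally $\theta$-Hölder on $\overline{\mathbb H}$, since $\mathrm{Li}_2'(w)=-\log(1-w)/w$. This proves (5).

On $\mathbb R\setminus\{0\}$ we also have $\operatorname{Im}E_r=\psi_r-M_rK-\operatorname{Im}\Lambda$.

**Step 3: summation.** Put
$$E(z)=\sum_rq^{-k}E_r\big(q^2(z-r)\big),\qquad H(t)=\sum_rq^{-k}M_rK\big(q^2(t-r)\big).$$
Choose $\theta\in(\gamma,1)$. By (3) and (5), block $Q$ contributes $O(Q^{-k})$ to $E(z)$. Its contribution to $E(z)-E(z')$ is
$$O\big(Q^{-2\gamma}\min(1,(Q^2|z-z'|)^\theta)\big).$$
Summing over $Q$ shows that $E$ is bounded and $\gamma$-Hölder. The same argument applies to $H$. Hence $R:=E+\mathcal C_{\rm per}H$ is bounded, periodic and $\gamma$-Hölder.

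To check (1), write $f-H=\sum_rh_r$, where $h_r(t)=q^{-k}(\psi_r-M_rK)(q^2(t-r))$. This series converges absolutely in $L^1(0,1)$. The symmetric partial sums of $\pi\cot\pi(t-z)=\sum_j(t-z-j)^{-1}$ are $O_z(\log(2+|t|))$. So dominated convergence gives $\mathcal C_{\rm per}\sum_jh_{r+j}=\sum_j\mathcal Ch_{r+j}$. Since
$$\mathcal Ch_r(z)=q^{-k}(\Lambda+E_r)\big(q^2(z-r)\big),$$
summing over $r$ modulo 1 gives (1).

Taking imaginary parts in the definition of $R$, we get, at every irrational $t$, the absolutely convergent series
$$
\operatorname{Im}R(t)=\sum_n\Big[\sigma^n\beta_{n-1}^k\log\frac1{t_n}-q_n^{-k}\operatorname{Im}\Lambda\big(q_n^2(t-r_n)\big)\Big].\tag{7}
$$

**Step 4: optimality.** Let $v\in\{g,\sqrt2-1\}$ and $t=1/(a+v)$, with $a\ge8$ an integer. By (2), $q_n^2\delta_n>1/4$ for all $n\ge1$. So (7) gives
$$\operatorname{Im}R(t)=f(t)-\log(1/t)=\sigma t^kf(v).$$
Here $f(v)=l/(1-\sigma e^{-kl})$ with $l=\log(1/v)$. This is strictly increasing in $l$ for either sign $\sigma$, so the two values of $f(v)$ differ. As $a\to\infty$, $\operatorname{Im}R$ therefore changes by $\gg a^{-k}$ between two points at distance at most $a^{-2}$. No exponent above $k/2$ is possible. ∎

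## 4. Proof of Theorem 2

**Lemma 5.** Let $0<\kappa<\min(k,1)/2$. Let $r_*$ be a rational with denominator $q_*$, and let $0<\rho\le3/q_*^2$. Let $S_*(z)$ be the part of the sum in (1) with $r\ne r_*$ and $q\le1/(2q_*\rho)$. Then
$$S_*(z)=S_*(r_*)+O(\rho^\kappa)\qquad(z\in\overline{\mathbb H},\ |z-r_*|\le\rho).$$

*Proof.* These $r$ satisfy $|r-r_*|\ge1/(qq_*)\ge2\rho$. So on the half-disc,
$$|z-r|\ge\tfrac12|r-r_*|\ge1/(2qq_*).$$
A term that does not vanish identically there has $|r-r_*|<1/(2q^2)$. Hence $q<q_*$, and there are $O(1)$ such terms per block.

For $|w|<1/4$ we have $|\nabla\Lambda(w)|\ll|w|^{-1}\log(1/|w|)$. Each term thus has Lipschitz constant $O(q^{1-k}q_*\log2q_*)$. The total change is
$$\ll\rho\,q_*^{2-\min(k,1)}\log^2(2q_*)\ll\rho\,q_*^{2-2\kappa}\ll\rho^\kappa.\qquad∎$$

**Part (a).** Suppose $\operatorname{Im}z\ge q_*^2\rho^2$, where $\rho=|z-r_*|$. Then $\rho\le q_*^{-2}$. If $q>1/(2q_*\rho)$, then $q^2\operatorname{Im}z>1/4$, so the corresponding term of (1) vanishes. Lemma 5 and Theorem 1 now give the assertion with $C_{r_*}=S_*(r_*)+R(r_*)$.

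**Part (b).** For $\sigma=1$, $\operatorname{Re}\Lambda(w)=\chi(w)\arg(-iw)$ is bounded. By (1), (3) and dominated convergence,
$$\lim_{y\downarrow0}\operatorname{Re}\mathcal B_k(t+iy)=\operatorname{Re}R(t)-\frac\pi2\sum_rq^{-k}\operatorname{sgn}(t-r)\chi\big(q^2(t-r)\big).$$
The sum over blocks converges uniformly. This recovers the jumps $\pi/q^k$, now for all real $k>0$. Finite $p$-variation forces $\sum_{r\in(0,1)}q^{-kp}<\infty$, that is, $kp>2$.

Conversely, let $kp>2$. On $[0,1]$, block $Q$ has supremum $O(Q^{-k})$ and total variation $O(Q^{2-k})$. Its $p$-variation norm is therefore $O(Q^{2/p-k})$, which is summable. It remains to treat $R$.

If $p>1$, then $R$ is $1/p$-Hölder and so has finite $p$-variation.

If $p=1$, then $k>2$. The derivatives $(\psi_r-\psi^0)'$ are bounded in $L^2$. The $L^2$ boundedness of the Hilbert transform, formula (6) and the estimate for $|w|\ge2$ give $\|E_r'\|_{L^1(\mathbb R)}\ll1$. So $E$ has variation $\ll\sum_q q^{1-k}<\infty$ on $[0,1]$. Also $H$ is Lipschitz by (3), so $\mathcal C_{\rm per}H$ has derivative in $L^2(0,1)$. Hence $R$ has bounded variation. ∎

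## 5. Proof of Theorem 3 and the Corollary

In case (I) put $U=\operatorname{Im}\mathcal F$, $\Phi=\operatorname{Im}\Lambda$ and $\mu=1$. In case (II) put $U=\operatorname{Re}\mathcal F$, $\Phi=\operatorname{Re}\Lambda$ and $\mu=2$. By Theorem 1, $U$ differs from
$$S(z)=\sum_rq^{-k}\Phi\big(q^2(z-r)\big)$$
by a bounded continuous function on $\overline{\mathbb H}$. For $|w|<1/4$ we have $|\Phi(w)|\ll\log^\mu(1/|w|)$. Put
$$b_n=q_n^{-k}\Phi\big(q_n^2(x-r_n)\big),\qquad\eta_n=q_n^{-k}\log^\mu(1/d_n).$$

By (2), $q_n^kb_n$ equals $\sigma^n\log a_{n+1}+O(1)$ in case (I), and $\pi^{-1}\log^2a_{n+1}+O(1)$ in case (II). Moreover $\log q_{n+1}=\log a_{n+1}+O(\log2q_n)$ and $\sum q_n^{-k}\log^2(2q_n)<\infty$. So the series in the theorem converges exactly when $\sum b_n$ does.

Note also that $\Omega$ contains the vertical ray at $x$, and that $d_n\le\delta_n$.

**Step 1: if $\eta_n\to0$, a finite limit exists exactly when $\sum b_n$ converges.** Since $d_n\le\delta_n$, we have $b_n\to0$. We show that, uniformly as $n\to\infty$,
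$$
S(z)=\sum_{j\le n}b_j+o(1)\qquad(z\in\Omega,\ 2\delta_n\le|z-x|<2\delta_{n-1}).\tag{8}
$$

First, $\operatorname{Im}z\ge d_n$. This is clear if $\operatorname{Im}z\ge\delta_n$. Otherwise $|\operatorname{Re}z-x|\ge\delta_n$, so $r_n+i\operatorname{Im}z\in\Omega$, which gives the same bound.

Apply Lemma 5 with $r_*=r_{n-1}$ and $\rho=3/(q_{n-1}q_n)$. The half-disc contains both $z$ and $x$, and the threshold for $q$ is $q_n/6$. Split $S(z)$ into three parts.

* The terms with $r\ne r_{n-1}$ and $q\le q_n/6$ sum to their value at $x$ plus $o(1)$. By Legendre's theorem, that value is a sum of $b_j$. It includes all $j\le n-6$ and no $j\ge n-1$, so it equals $\sum_{j\le n}b_j+o(1)$.
* The term $r=r_{n-1}$ is $O(\eta_{n-1})$.
* The remaining terms have $q>q_n/6$. Their sum is $O(\eta_n)$, by (3) and $\operatorname{Im}z\ge d_n$.

This proves (8). Since $x+2i\delta_n\in\Omega$ for every $n$, Step 1 follows. In case (I), formula (7) identifies the limit as $f(x)$.

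**Step 2: the cases where $\Phi$ is bounded below.** These are case (II), and case (I) with $\sigma=1$. By (3), the negative parts of the terms of $S$ have bounded sum. So $U$ is bounded below, and for every $N$,
$$\liminf_{z\to x}U(z)\ge\sum_{n\le N}b_n-O(1).$$
If the series diverges, then $U(z)\to+\infty$.

It remains to show that a finite limit in $\Omega$ forces $\eta_n\to0$. Assume that such a limit exists.

**Step 3: $q_n^{-k}\log^\mu(1/\delta_n)\to0$.** In the cases of Step 2 this follows from convergence of the series. In case (I) with $\sigma=-1$, it suffices to consider those $n$ with $q_n^2\delta_n\le1/24$. For $w\in\mathbb H$ with $|w|\le1/8$,
$$\Phi(w)=\frac2\pi\log\frac1{|w|}\,\arctan\frac{\operatorname{Re}w}{\operatorname{Im}w}.$$
Theorem 2(a), applied at $r_n$, gives
$$U(x+i\delta_n)-U(x+2i\delta_n)=(-1)^n\frac2\pi\Big(\frac\pi4-\arctan\frac12\Big)q_n^{-k}\log\frac1{\delta_n}+o(1).$$
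The left side tends to zero, which proves the claim.

**Step 4: $\eta_n\to0$.** Put $D_n=\delta_n/16$. By Step 3, it suffices to consider those $n$ with $d_n<D_n$. For $d_n<D\le D_n$ let
$$z_D=r_n+D\big((-1)^n+i\big).$$
Some $z\in\Omega$ has $|z-r_n|<D$. Then $\operatorname{Im}z<D$ and $|\operatorname{Re}z-x|>\delta_n-D$, so $z_D\in\Omega$. Also $|z_D-x|\le2\delta_n$. Hence $U(z_D)-U(z_{D_n})\to0$, uniformly in $D$.

By Theorem 2(a), this difference equals
$$\pm c_0\,q_n^{-k}\Big[\log^\mu\frac1{\sqrt2q_n^2D}-\log^\mu\frac1{\sqrt2q_n^2D_n}\Big]+o(1),$$
where $c_0$ is $1$, $1/2$ or $1/\pi$ according to the case. Letting $D\downarrow d_n$ and using Step 3 gives $\eta_n\to0$. ∎

**Proof of the Corollary.** If the series converges, then $q_n^{-k}\log^\mu(1/\delta_n)\to0$ by (2). For the vertical ray, $d_n=\delta_n$. This gives (a).

If $\Omega=\{\operatorname{Im}z\ge\omega(|\operatorname{Re}z-x|)\}$ with $\omega$ nondecreasing and $\omega(0)=0$, then
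$$\min\big(\delta_n/2,\ \omega(\delta_n/2)\big)\le d_n\le\omega(\delta_n).$$

For (b), choose $1\le L_n\uparrow\infty$ with $L_n^\mu q_n^{-k}\log^\mu(2/\delta_n)\to0$. Put $\omega(s)=s^{L_n}$ on $[\delta_n/2,\delta_{n-1}/2)$, and $\omega(s)=s$ for $s\ge\delta_0/2$. Then $\omega$ vanishes to infinite order at $0$, and $\eta_n\to0$.

For (c), the displayed bounds give $\log(1/d_n)\asymp(q_nq_{n+1})^\tau$. The stated condition also implies convergence of the series. ∎

## 6. Proof of Theorem 4

### 6.1 Reduction to regular continued fractions

Call an index $n\ge0$ *active* for $t$ if $t_n\ge\alpha$ and $n-1$ is not active. The index $-1$ is not active. For irrational $t$ put
$$s_n(t)=(-1)^{\,n+\sum_{j<n,\ j\text{ active}}a_{j+1}},\qquad P_n(t)=\sum_{i\le n}s_i(t)\beta_{i-1}\log\frac1{t_i}.$$

Call a pair $(i,n)$ *aligned* if $n-1$ is not active and
$$y_i=\|t_n\|_\alpha,\qquad y_0\cdots y_{i-1}=\beta_{n-1},\qquad(-1)^i=s_n.$$
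The pair $(0,0)$ is aligned. Suppose that $(i,n)$ is aligned.

If $t_n<\alpha$, then $y_i=t_n$. The $i$th term of $W_\alpha$ is $s_n\beta_{n-1}\log(1/t_n)$, and $(i+1,n+1)$ is aligned.

If $t_n\ge\alpha$, put $a=a_{n+1}\le1/\alpha$ and $v=t_{n+1}$. Induction on $l$ gives
$$y_{i+l}=\frac{a-l-1+v}{a-l+v}\qquad(0\le l<a),$$
because $\{1/y_{i+l}\}=1/(a-l-1+v)\ge\alpha$ for $l\le a-2$. The product of these numbers is $t_nt_{n+1}$, and $\{1/y_{i+a-1}\}=t_{n+2}$. So $(i+a,n+2)$ is aligned.

In this second case, the terms of $W_\alpha$ with $l\le a-2$ are $O(\beta_{n-1})$, as is $\beta_{n-1}\log(1/t_n)$. The term with $l=a-1$ is
$$s_{n+1}\beta_n(1+v)\log\frac{1+v}v=s_{n+1}\beta_n\log\frac1{t_{n+1}}+O(\beta_n).$$

Since $\sum\beta_n\ll1$, the partial sums of $W_\alpha(t)$ are bounded exactly when the $P_n(t)$ are. Moreover, $W_\alpha=\lim P_n+O(1)$ almost everywhere.

Fix $0<\varepsilon<\min(\alpha,1-\alpha)$. If $\alpha$ is *badly approximable*, meaning irrational with bounded partial quotients, require also $\varepsilon<\inf_jG^j\alpha$. Put $c=\varepsilon/3$ and
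$$I_r=\{t:|t-r|<c/q^2\},\qquad\ell_r(t)=\frac1q\log^+\frac c{q^2|t-r|}.$$
By (2), $|\beta_{n-1}-1/q_n|\le t_n/q_n$ and $t_n/2\le q_n^2\delta_n\le t_n$. Hence
$$
\beta_{n-1}\log(1/t_n)=\ell_{r_n}(t)+O(1/q_n).\tag{9}
$$

### 6.2 The sign attached to a rational

Write $r=[a_0;a_1,\dots,a_N]$, where $N=N(r)$ and $a_N\ge2$ if $N\ge1$. Every $t\in I_r$ has the form $[a_0;a_1,\dots,a_N+u]$, with
$$|u|=\frac{|q_Nt-p_N|}{|q_{N-1}t-p_{N-1}|}<\frac c{1-c}<\frac{2\varepsilon}5.$$
For $j<N$, $t_j=[0;a_{j+1},\dots,a_N+u]$ is continuous and strictly monotone on $I_r$. There are two cases.

* If $u\ge0$, the expansion of $t$ begins with that of $r$, and $t_N=u<\varepsilon$.
* If $u<0$, the digit $a_N$ is replaced by $a_N-1,\,1$. Here $t_N=1+u>\alpha$ and $t_{N+1}=|u|/(1-|u|)<\varepsilon$.

Using the digits of $r$, define for $t\in I_r$
$$s_r(t)=(-1)^{\,N+\sum_{j<N,\ j\text{ active for }t}a_{j+1}}.$$
If $t\in I_r$ is irrational and $r=r_n(t)$, then $s_n(t)=s_r(t)$. For $u>0$ this is immediate, since $n=N$. For $u<0$ we have $n=N+1$, and exactly one of $N-1$ and $N$ is active. In either case the two exponents have the same parity. So (9) and Legendre's theorem give
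$$
W_\alpha(t)=\sum_rs_r(t)\ell_r(t)+O(1)\quad\text{almost everywhere}.\tag{10}
$$

**Lemma 6.** If $\alpha$ is not odd, or is badly approximable, then $s_r$ is constant on $I_r$. Otherwise $s_r$ is a step function. It changes sign at $\xi\in I_r$ exactly when $\xi_j=\alpha$ for some $j<N(r)$ that is active for $\xi$. This $j$ is determined by $\xi$.

*Proof.* The value $s_r(t)$ depends only on which of the inequalities $t_j\ge\alpha$, $j<N$, hold. So it is locally constant away from the finitely many $\xi$ with $\xi_j=\alpha$ for some $j<N$.

Consider such a $\xi$. By the two cases above, the orbit of $\alpha$ enters $[0,\varepsilon)$. So $m<\infty$, and $\alpha$ is not badly approximable. In particular $\alpha$ is not periodic under $G$. Thus $j$ is unique, and only the $j$th inequality changes as $t$ crosses $\xi$.

If $j-1$ is active, then $j$ is inactive on both sides of $\xi$, and nothing changes.

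Otherwise put $j'=\min(j+m,N)$. Near $\xi$ we have $t_i>\alpha$ for $j<i<j'$, and $t_{j'}<\alpha$ if $j'<N$. The active indices in $[j,j')$ are $j,j+2,\dots$ on one side of $\xi$, and $j+1,j+3,\dots$ on the other. The other active indices below $N$ are the same on both sides. So $s_r$ is multiplied by $(-1)^{a_{j+1}+\dots+a_{j'}}$.

This exponent equals $A_1+\dots+A_m$. Indeed, if $u(\xi)\ge0$, then $j+m\le N$ and the two strings of digits agree. If $u(\xi)<0$, then either $j+m<N$ and they agree, or $j+m=N+1$ and they differ by replacing $a_N$ with $a_N-1,\,1$. ∎

### 6.3 Approximation by a step function

Let $J$ be an open interval with length $h$ and midpoint $t_*$. Put
$$\mathcal R(J)=\{r:J\subset I_r\},\qquad\ell_r^h(t)=\frac1q\log^+\frac c{q^2(|t-r|+h)},$$
and
$$\Sigma_J(t)=\sum_{r\in\mathcal R(J)}s_r(t)\,\ell_r^h(t_*).$$
If $r\notin\mathcal R(J)$, then $\ell_r^h=0$ on $J$. For every $r$, the oscillation of $\ell_r^h$ on $J$ is at most $q^{-1}\log2$. The finite set $\mathcal R(J)$ consists of convergents of any irrational point of $J$, so
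$$
\sum_{r\in\mathcal R(J),\ N(r)\ge j}q^{-1}\ll2^{-j/2}.\tag{11}
$$

We claim that
$$
\frac1h\int_J|W_\alpha-\Sigma_J|\ll1.\tag{12}
$$
By (10), (11) and the oscillation bound, it suffices to show that $\int_J\sum_r(\ell_r-\ell_r^h)\ll h$. The summands are nonnegative. Consider block $Q$.

* If $Q^2h\le1$, then $O(1)$ of the intervals $I_r$ meet $J$. Each contributes at most $Q^{-1}\int_J\log(1+h/|t-r|)\,dt\ll h/Q$.
* If $Q^2h>1$, then $O(Q^2h)$ of them meet $J$. Each contributes at most $\int\ell_r\ll Q^{-3}$.

Each block thus contributes $O(h/Q)$, and (12) follows.

Consequently, $W_\alpha\in\mathrm{BMO}$ exactly when the mean oscillation of $\Sigma_J$ on $J$ is bounded uniformly in $J$.

If $\alpha$ is not odd, or is badly approximable, then $\Sigma_J$ is constant by Lemma 6, so $W_\alpha\in\mathrm{BMO}$. In the badly approximable case the $P_n(\alpha)$ are bounded, in agreement with the theorem. From now on, let $\alpha$ be odd and not badly approximable.

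### 6.4 Odd rational parameters

Centre $J$ at $\alpha$ and let $h\to0$. Only finitely many $r$ have $\alpha\in I_r$, and the terms of $\Sigma_J$ with $r\ne\alpha$ stay bounded. By Lemma 6 with $j=0$, $s_\alpha$ changes sign at $\alpha$. Its coefficient $\ell_\alpha^h(\alpha)$ tends to infinity. Hence $W_\alpha\notin\mathrm{BMO}$, as in [BCL].

### 6.5 Odd irrational parameters

Write $P_n=P_n(\alpha)$. We may assume that $\mathcal R(J)$ is nonempty, and we put $N_J=\max_{r\in\mathcal R(J)}N(r)$.

By Lemma 6, $\Sigma_J$ can jump only at points $\xi$ with $\xi_j=\alpha$, where $j<N_J$ is active for $\xi$. By monotonicity of $t_j$, there is at most one such point for each $j$. We claim that the jump $\Delta_j$ there satisfies
$$
|\Delta_j|\ll2^{-j/2}\Big(1+\max_{i\le N_J+1-j}|P_i|\Big).\tag{13}
$$

The signs that change at $\xi$ are those with $N(r)>j$. For each of them, $s_r(\xi)$ is the limit from the side where $t_j>\alpha$.

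For $r=r_i(\xi)\in\mathcal R(J)$, the conditions $N(r)>j$ and $i>j$ are equivalent. Indeed, $i\in\{N(r),N(r)+1\}$, and the case $N(r)=j$, $i=j+1$ would force $\xi_j>\alpha$. Using (11) to replace $t_*$ by $\xi$, we obtain
$$|\Delta_j|=2\Big|\sum_{i>j}s_i(\xi)\,\ell^h_{r_i(\xi)}(\xi)\Big|+O(2^{-j/2}).$$

Let $n$ be the largest index with $r_n(\xi)\in\mathcal R(J)$, so that $j<n\le N_J+1$. The terms with $i>n$ vanish. For $i<n$ we have
$$\delta_i(\xi)>1/(2q_n^2)>2c/q_n^2\ge h,$$
so $\ell^h_{r_i}(\xi)=\ell_{r_i}(\xi)+O(1/q_i)$. Finally, $\ell^h_{r_n}(\xi)=\vartheta\,\ell_{r_n}(\xi)$ for some $\vartheta\in[0,1]$.

Since $j$ is active and $\xi_j=\alpha$,
$$s_{j+i}(\xi)=s_j(\xi)s_i(\alpha),\qquad\beta_{j+i-1}(\xi)=\beta_{j-1}(\xi)\beta_{i-1}(\alpha).$$
Together with (9), this gives
$$|\Delta_j|=2\beta_{j-1}(\xi)\,\big|(1-\vartheta)P_{n-j-1}+\vartheta P_{n-j}-P_0\big|+O(2^{-j/2}).$$
As $\beta_{j-1}\ll2^{-j/2}$, (13) follows.

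**Bounded partial sums.** If $(P_n)$ is bounded, (13) bounds the total variation of $\Sigma_J$ uniformly in $J$. So $W_\alpha\in\mathrm{BMO}$.

**Unbounded partial sums.** Choose $\nu\to\infty$ along which $|P_\nu|=\max_{i\le\nu}|P_i|\to\infty$. Centre $J$ at $\alpha$, with $h=\delta_\nu(\alpha)$.

For $i>\nu$ we have $q_i^2h>1/2>2c$, so $r_i(\alpha)\notin\mathcal R(J)$. Thus $N_J\le\nu$. For $i\le\nu$ we have $\delta_i(\alpha)\ge h$. By (9), therefore,
$$\Sigma_J(\alpha)=P_\nu+O(1).$$
The set $\mathcal R(J)$ contains no integer, because $c<\min(\alpha,1-\alpha)$. So every $s_r$ with $r\in\mathcal R(J)$ changes sign at $\alpha$. The one-sided limits of $\Sigma_J$ at $\alpha$ are thus $P_\nu+O(1)$ and $-P_\nu+O(1)$.

For each fixed $j\ge1$, the map $t\mapsto t_j$ is continuous at $\alpha$, and $G^j\alpha\ne\alpha$. So the least index $j$ of any other jump in $J$ tends to infinity with $\nu$. By (13), the other jumps have total size $o(|P_\nu|)$. The mean oscillation of $\Sigma_J$ is therefore $(1+o(1))|P_\nu|$, and $W_\alpha\notin\mathrm{BMO}$.

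### 6.6 The exceptional set

If $\alpha$ is a Brjuno number, then $|P_n|\le B_1(\alpha)<\infty$, so $W_\alpha\in\mathrm{BMO}$. Every exceptional parameter is therefore rational or Liouville. These numbers form a set of Hausdorff dimension zero.

Every $\alpha\in(g,1)$ is odd, since $m=1$ and $A_1=1$. For each $T>0$, the condition that $|P_n(\alpha)-P_{n-1}(\alpha)|>T$ for some $n$ defines an open subset of the irrationals. This subset is dense, as one sees by appending a large partial quotient to any finite expansion. Hence $(P_n)$ is unbounded for a residual set of $\alpha\in(g,1)$. ∎
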